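\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\SU{{\rm SU}}
\newcommand\PSU{{\rm PSU}}
\newcommand\Un{{\rm U}}
\newcommand\Sp{{\rm Sp}}
\newcommand\SO{{\rm SO}}
\newcommand\SL{{\rm SL}}
\newcommand\GL{{\rm GL}}
\newcommand\su{\mathfrak{su}}
\newcommand\so{\mathfrak{so}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Harmonic $\PSU(3)$-structures on $\SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

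\begin{abstract}
We construct three closed and coclosed stable 3-forms on $\SU(3)$
that define Riemannian metrics and are not parallel. Hitchin's
variational problem in dimension eight therefore has compact, simply
connected, non-symmetric solutions. The forms are found by reducing
the structure group from $\PSU(3)$ to a subgroup of order two.
\end{abstract}
\maketitle

\parskip2pt

\section{Introduction}

The Cartan 3-form $\rho_0$ of the Lie algebra $\su(3)$ is stable,
meaning that its $\GL(8,\R)$-orbit is open. A \emph{$\PSU(3)$-form}
on an oriented 8-manifold $M$ is a 3-form $\rho$ that is linearly
equivalent to $\rho_0$ at every point. It reduces the frame bundle to
the subgroup $\PSU(3)$ of $\SO(8)$, and so determines a Riemannian
metric. The form, or the structure, is called \emph{harmonic} if
\[ d\rho=0,\qquad d{*\rho}=0,\]
where $*$ is the Hodge operator of that metric. These equations were
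introduced by Hitchin \cite{Hitchin}, who proved

\begin{theorem}\label{Hit}
A closed $\PSU(3)$-form on a compact 8-manifold is harmonic if and
only if it is a critical point of the total volume in its cohomology
class.
\end{theorem}

In dimensions six and seven the same principle yields complex
threefolds with trivial canonical bundle and metrics with holonomy in
$G_2$. In dimension eight the only compact example in \cite{Hitchin}
is the bi-invariant form on $\SU(3)$, which is parallel. Hitchin
identified the lack of further compact examples as the obstacle to
developing the theory, and expected that there should be many.

The first compact non-symmetric example was given by Witt \cite{Witt},
on the product of a 6-dimensional nilmanifold and a 2-torus. He also
found topological obstructions, and local examples built from
hyperk\"ahler 4-manifolds. Puhle \cite{Puhle} studied the intrinsic
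torsion classes of $\PSU(3)$-structures, and Madsen \& Swann \cite{MS}
considered harmonic ones with torus symmetry. As far as we know, the
following question has remained open: \emph{does any compact simply
connected manifold carry a harmonic $\PSU(3)$-structure that is not
parallel?} For closed $\Sp(2)\Sp(1)$-structures, which are related to
ours by triality \cite{Witt}, the corresponding question was answered
by Conti, Madsen \& Salamon \cite{CMS}.

We answer it affirmatively, with three explicit left-invariant forms on
$\SU(3)$. We also show that no other compact simply connected manifold
has a harmonic structure with homogeneous metric, and we list all such
structures whose isometry group has dimension greater than eight.

The method is the one by which Maci\'a \cite{Macia} found a nearly
quaternionic structure on $\SU(3)$. He reduces the structure group
further, to $\SO(3)$, so that the left-invariant candidates depend on
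very few parameters and the differential equations become algebraic.
The group $\SO(3)$ is too large for our problem. It fixes no non-zero
2-form on $\su(3)$, so it allows no exact deformation of $\rho_0$. We
keep only a half-turn in $\SO(3)$. This leaves eight parameters, and
the volume can still be computed in closed form.

Section~2 contains the linear algebra of this reduction, and Section~3
turns the harmonic condition into a finite-dimensional problem. The
invariant closed forms on $\SU(3)$ are described in Section~4, and the
harmonic ones are determined in Section~5. In Section~6 we obtain
non-parallel solutions on compact quotients of $\SU(2,1)$ and
$\SL(3,\R)$, and an infinite-dimensional family of solutions on the
8-torus.

\section{Stable forms and reduction to $\Z_2$}

Let $\theta^1,\dots,\theta^8$ be dual to the Gell-Mann basis of
$\su(3)$. This basis is orthonormal for a bi-invariant metric, and its
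totally skew structure constants are
\[\textstyle c_{123}=1,\quad
c_{147}=-c_{156}=c_{246}=c_{257}=c_{345}=-c_{367}=\frac12,\quad
c_{458}=c_{678}=\frac{\sqrt3}2.\]
We use the rescaled coframe
\[ e^0=\sqrt3\,\theta^8,\qquad e^i=\theta^i\ \ (i=1,2,3),\qquad
e^l=\theta^l/\sqrt2\ \ (l=4,\dots,7),\]
with dual basis $e_0,\dots,e_7$. Write $e^{12}=e^1\wedge e^2$ and so
on. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Set
\[\begin{array}{lll}
\w_0=e^{45}+e^{67},\quad&\gamma_1=e^{46}-e^{57},\quad&
\gamma_2=e^{47}+e^{56},\\[3pt]
\w_1=e^{47}-e^{56},&\w_2=e^{46}+e^{57},&\w_3=e^{45}-e^{67}.
\end{array}\]
Then, for one choice of orientation,
\begin{align}
\rho_0&=e^{123}+e^0\wedge\w_0+\textstyle\sum_{i=1}^3e^i\wedge\w_i,
\label{rho0}\\
\sqrt3\,{*\rho_0}&=-4e^{04567}+3e^{123}\wedge\w_0
+\textstyle\sum_{i=1}^3e^{0jk}\wedge\w_i.\label{star0}
\end{align}

The stabilizer of $\rho_0$ in $\GL(8,\R)$ is $\mathrm{Aut}(\su(3))$,
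whose identity component is $\PSU(3)$. There is a polynomial $\Delta$
of degree 16 on $\Lambda^3(\C^8)^*$ such that
\[ \Delta(g^*\rho)=(\det g)^6\Delta(\rho),\qquad \Delta(\rho_0)=1,\]
for all $g\in\GL(8,\C)$; see \cite{SK}. The volume of a $\PSU(3)$-form
$\rho$ on $\R^8$ is thus $\Delta(\rho)^{1/6}$ times that of $\rho_0$.

Let $\tau$ be conjugation by $\mathrm{diag}(-1,-1,1)\in\SO(3)$. Its
eigenspaces for $+1$ and $-1$ are
\[ U=\mathrm{span}(e_0,\dots,e_3)=\fu(2),\qquad
W=\mathrm{span}(e_4,\dots,e_7).\]
Define a bilinear form on $\Lambda^2W^*$ by
$\alpha\wedge\beta=2\ip\alpha\beta e^{4567}$. The six forms above are
orthogonal. Those in the first row have square $+1$, and those in the
second have square $-1$. Any negative definite 3-plane projects
isomorphically onto the span of $\w_1,\w_2,\w_3$. We call a basis of
such a plane \emph{positive} if its projection has the orientation of
$(\w_1,\w_2,\w_3)$.

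A $\tau$-invariant 3-form can be written uniquely as
\begin{equation}\label{split}
\rho=\nu+\textstyle\sum_{l=0}^3e^l\wedge\mu(e_l),\qquad
\nu=v\hook e^{0123},
\end{equation}
with $v\in U$ and $\mu\colon U\to\Lambda^2W^*$ linear. Put
\[ q=\ip{\mu(v)}{\mu(v)},\qquad
R=-\det\big(\ip{\mu(e_l)}{\mu(e_m)}\big)_{0\le l,m\le3}.\]

\begin{lemma}\label{lin}
Let $\rho$ be given by \eqref{split}.
\begin{enumerate}
\item Suppose that $q>0$, and that there are $y_1,y_2,y_3\in U$ with
$\nu(y_1,y_2,y_3)>0$ whose images under $\mu$ form a positive basis of
a negative definite 3-plane orthogonal to $\mu(v)$. Then $\rho$ is a
$\PSU(3)$-form.
\item If $\rho$ is a $\PSU(3)$-form, then $R>0$. Moreover, either
$\mu(U)$ has signature $(1,3)$ and $q>0$, or it has signature $(3,1)$
and $q<0$.
\item For all real or complex $\rho$, we have $\Delta(\rho)=q^2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_0=v/\sqrt q$. Choose $f_1,f_2,f_3$ in the span of the $y_i$,
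with the same orientation, so that the forms $\alpha_l=\mu(f_l)$ are
orthonormal. In the dual basis,
\begin{equation}\label{normal}
\rho=\lambda f^{123}+\textstyle\sum_{l=0}^3f^l\wedge\alpha_l,\qquad
\lambda=\nu(f_1,f_2,f_3)>0.
\end{equation}
The group $\SL(W)$ acts on $\Lambda^2W^*$ as the connected group
$\SO_0(3,3)$. This is transitive on negative definite 3-planes,
preserves positive bases, and contains $\SO(3)\times\SO(3)$. So there is
a coframe of $W$, with volume $e^{4567}$, in which each $\alpha_l$ has
the expression $\w_l$. Multiplying this coframe by $\lambda^{-1/6}$ and
the $f^l$ by $\lambda^{1/3}$ puts $\rho$ in the form \eqref{rho0}.

(2) The map $\tau$ fixes $\rho$, so it corresponds to an involution of
$\su(3)$ with a 4-dimensional fixed subalgebra. All such involutions are
conjugate. Hence $\rho=g^*\rho_0$ for some $g$ preserving $U$ and $W$.
The statement holds for $\rho_0$, and $g$ multiplies $\ip\cdot\cdot$ by
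$\det(g|_W)$.

(3) In the situation of (1), the Gram matrix of the $\alpha_l$ has
determinant $-1$. Thus $f^{0123}=\pm\sqrt R\,e^{0123}$ and
$\lambda=\sqrt{q/R}$. The change of coframe has determinant
$\pm\lambda^{2/3}\sqrt R$, so $\Delta(\rho)=\lambda^4R^3=q^2R$. The
hypothesis of (1) holds near $\rho_0$, and both sides are polynomials.
\end{proof}

By \eqref{star0}, the Hodge dual of \eqref{normal} is
\begin{equation}\label{star}
*\rho=\pm\frac{\lambda^{-1/3}}{\sqrt3}\Big(-4f^0\wedge e^{4567}
+3\lambda f^{123}\wedge\alpha_0
+\lambda\textstyle\sum_{i=1}^3f^{0jk}\wedge\alpha_i\Big).
\end{equation}

\section{The harmonic condition}

The next lemma is the invariant version of Theorem~\ref{Hit}, and an
instance of the principle of symmetric criticality \cite{Palais}. We
identify forms on a Lie algebra with left-invariant forms on the group.

\begin{lemma}\label{crit}
Let $\fg$ be a unimodular Lie algebra structure on $U\oplus W$ of which
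$\tau$ is an automorphism. A closed $\tau$-invariant $\PSU(3)$-form
$\rho$ on $\fg$ is harmonic if and only if the derivative of $\Delta$
at $\rho$ vanishes on $d\beta$ for every $\tau$-invariant
$\beta\in\Lambda^2\fg^*$.
\end{lemma}

\begin{proof}
The derivative of $\Delta$ at $\rho$ is a non-zero $\PSU(3)$-invariant
functional on 3-forms. The invariant 3-forms are the multiples of
$\rho$, so this functional is proportional to
$\dot\rho\mapsto\dot\rho\wedge*\rho$. Since $\fg$ is unimodular, all
7-forms on it are closed, and
$d\beta\wedge*\rho=-\beta\wedge d{*\rho}$. As $\det\tau=1$, the form
$d{*\rho}$ is $\tau$-invariant, and the wedge product pairs
$\tau$-invariant 2-forms and 6-forms non-degenerately.
\end{proof}

Recall that the non-zero proper subalgebras of $\su(3)$ are, up to
conjugacy, the lines $\fu(1)$, the Cartan subalgebra, $\su(2)$, $\fu(2)$
and $\so(3)$. Under the last three, $\su(3)$ splits as
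\begin{equation}\label{branch}
\R\oplus\R^3\oplus\C^2,\qquad \R\oplus\R^3\oplus\C^2,\qquad
\R^3\oplus\R^5.
\end{equation}
We shall recognize non-parallel structures by a standard consequence of
holonomy theory (compare \cite[\S4]{Hitchin}).

\begin{lemma}\label{par}
A complete simply connected manifold with a parallel $\PSU(3)$-form is
either contractible or is $\SU(3)$ with a multiple of $\rho_0$.
\end{lemma}

\begin{proof}
By de Rham's theorem, the holonomy algebra is a direct sum of ideals,
each of which acts on just one irreducible summand of the tangent
space. No subalgebra in the list has this property. A line acts
non-trivially on at least two planes, the Cartan subalgebra on three,
and in \eqref{branch} one simple ideal acts on two summands. So the
holonomy algebra is $0$ or $\su(3)$. By Berger's theorem
\cite[Ch.~10]{Besse}, the manifold is $\R^8$ or one of the symmetric
spaces $\SL(3,\C)/\SU(3)$ and $\SU(3)$. On the last of these, the
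parallel 3-forms are the multiples of $\rho_0$.
\end{proof}

\section{Closed 3-forms on $\su(3)$}

The structure constants give
\[ de^0=-3\w_0,\qquad de^i=-e^{jk}-\w_i,\qquad
d\gamma_1=e^0\wedge\gamma_2,\qquad d\gamma_2=-e^0\wedge\gamma_1.\]
Modulo the closed forms $de^0,\dots,de^3$, the $\tau$-invariant 2-forms
are spanned by $e^{jk}$, $e^{0i}$, $\gamma_1$ and $\gamma_2$. The
$\tau$-invariant forms in the cohomology class of $\rho_0$ are therefore
\begin{equation}\label{family}
\begin{split}
\rho=\rho_0&+\textstyle\sum_i a_i\,(e^j\wedge\w_k-e^k\wedge\w_j)\\
&+\textstyle\sum_i b_i\,(e^{0jk}+e^0\wedge\w_i-3e^i\wedge\w_0)
+e^0\wedge\gamma,
\end{split}
\end{equation}
where $a,b\in\R^3$ and $\gamma=c_1\gamma_1+c_2\gamma_2$. We introduce
the invariants
\[ A=a\cdot a,\qquad B=3\,b\cdot b,\qquad C=3(a\cdot b)^2,\qquad
G=c_1^2+c_2^2,\]
and the abbreviations
\[ u=1+A,\qquad \eps=3(B+C)-u,\qquad D=u+B+C=\tfrac13(4u+\eps).\]

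The centralizer $\Un(2)$ of $\tau$ acts on this family. Its subgroup
$\SU(2)$ rotates $a$ and $b$ simultaneously and fixes $\gamma$, while
its centre rotates $\gamma$ and fixes $a$ and $b$. Complex conjugation
of matrices reverses $e_0,e_1,e_3,e_4,e_6$ and changes the sign of
$a\cdot b$. Two forms \eqref{family} with the same $A,B,C,G$ are thus
related by an automorphism of $\SU(3)$.

\begin{proposition}\label{vol}
For the form \eqref{family} we have $\Delta=q^2R$, where
\begin{equation}\label{qR}
q=(1+B)^2+G-\tfrac13(AB-C),\qquad R=D^2-u\eps G.
\end{equation}
\end{proposition}

\begin{proof}
Identify $\R^3$ with the span of $e_1,e_2,e_3$, and write
$x\cdot\w=\sum_{i=1}^3x_i\w_i$. In the notation \eqref{split},
$v=e_0-b$ and
\[ \mu(e_0)=\w_0+b\cdot\w+\gamma,\qquad
\mu(x)=(x+a\times x)\cdot\w-3(b\cdot x)\,\w_0\quad(x\in\R^3).\]
Hence
\[ \mu(v)=(1+B)\,\w_0+\gamma-(a\times b)\cdot\w.\]
Since $|a\times b|^2=\frac13(AB-C)$, this gives $q$.

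Let $L$ be the map $x\mapsto x+a\times x$. It has determinant $u$, and
the symmetric part of its adjugate is $\mathbf1+aa^t$. If $\gamma=0$,
then $\mu$ maps into the span of $\w_0,\dots,\w_3$, with determinant
\[ \det(L+3bb^t)=u+B+C=D,\]
so $R=D^2$. In general, $\gamma$ only adds $G$ to the $(0,0)$ entry of
the Gram matrix. The complementary block is $9bb^t-L^tL$, so $R$
increases by $G$ times
\[ \det(u\mathbf1-aa^t-9bb^t)=u(u-3B-3C)=-u\eps.\qedhere\]
\end{proof}

\begin{proposition}\label{type}
If \eqref{family} is a $\PSU(3)$-form, then $q>0$ and $R>0$. The
converse holds whenever $a\times b=0$ or $u\ge3(1+B)$.
\end{proposition}

\begin{proof}
The space $\mu(U)$ lies in the span of $\w_0,\gamma,\w_1,\w_2,\w_3$, so
it cannot have signature $(3,1)$. The first statement then follows from
Lemma~\ref{lin}(2).

Now suppose that $q,R>0$. Then $\mu(U)$ has signature $(1,3)$, and the
complement of $\mu(v)$ in it is negative definite. For $x\in\R^3$, let
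\[ \kappa(x)=\frac{\ip{\mu(x)}{\mu(v)}}q
=\frac{Lx\cdot(a\times b)-3(1+B)\,b\cdot x}q,\]
and put $y_i=e_i-\kappa(e_i)v$. Then $\nu(y_1,y_2,y_3)=1$, and the
$\mu(y_i)$ are orthogonal to $\mu(v)$. Their projections to the span of
$\w_1,\w_2,\w_3$ are the columns of the map
$x\mapsto Lx+\kappa(x)\,a\times b$. Its determinant is
$u(1+\kappa(x_0))$, where
\[ x_0=L^{-1}(a\times b)=u^{-1}\big(a\times b-a\times(a\times b)\big).\]
As $b\cdot x_0=|a\times b|^2/u$, the determinant equals
\[ u+q^{-1}|a\times b|^2\big(u-3(1+B)\big).\]
This is positive under either hypothesis, and Lemma~\ref{lin}(1)
applies.
\end{proof}

\section{The main result}

It remains to find the critical points of $q^2R$ as a function of
$(a,b,\gamma)$.

\begin{proposition}\label{points}
In the region $q>0$, $R>0$, the critical points of $\Delta$ are exactly
the following:
\begin{itemize}
\item[(0)] $a=b=\gamma=0$;
\item[(1)] $C=G=0$, $\ A=7B+6$, $\ 12B^2+7B-3=0$;
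\item[(2)] $A=C=0$, $\ G=2B(1+B)$, $\ 7B^2-2B-1=0$;
\item[(3)] $u=\eps/w=6(1+B)$ and $9G=8+2w+\eps$, where
\[ \eps=\frac{2(4+w)(12-5w)}{9w+4}\]
and $w$ is the unique root in $(0,1)$ of
\begin{equation}\label{cubic}
(12-5w)^2=4w(4-w)(9w+4).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Case 1: $a\times b=0$.} Here $C=AB$, and
\[ \Delta=u^2q^2Q,\qquad q=(1+B)^2+G,\qquad Q=(1+B)^2+(1-3B)G.\]
Rescaling $a$ shows that $a=0$ at a critical point. Conversely,
$\Delta$ is even in $a$, so its derivatives in $a$ vanish there. If
$b=0$ or $\gamma=0$, then $\Delta$ is $(1+G)^3$ or $(1+B)^6$, and we get
(0). Otherwise the conditions are $\partial_G\Delta=\partial_B\Delta=0$,
that is,
\[ 2Q=(3B-1)q,\qquad 4(1+B)Q+\big(2(1+B)-3G\big)q=0.\]
Given the first equation, the second says that $G=2B(1+B)$. Then
\[ q=(1+B)(1+3B),\qquad Q=(1+B)(1+3B-6B^2),\]
and the first becomes $7B^2-2B-1=0$. The positive root exceeds
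$\frac13$, so $R=Q>0$. This is (2).

In the remaining cases $a\times b\ne0$, so the map
$(a,b)\mapsto(A,B,a\cdot b)$ is a submersion. The derivatives in $a$ and
$b$ vanish precisely when $\partial_A\Delta=\partial_B\Delta=0$ and
either $C=0$ or $\partial_C\Delta=0$.

\smallbreak\emph{Case 2: $a\times b\ne0$ and $\gamma=0$.} The
derivatives in $\gamma$ vanish, and $\Delta=(qD)^2$. Since
$\partial_C(qD)=q+\frac13D>0$, we must have $C=0$. The other two
equations are
\[ q=\tfrac13BD,\qquad q+D\big(2+2B-\tfrac13A\big)=0.\]
They give $A=7B+6$. Hence $D=7+8B$ and $3q=3-4B^2$, so that
$12B^2+7B-3=0$. At the positive root $q=\frac13BD>0$ and $R=D^2>0$. This
is (1).

\smallbreak\emph{Case 3: $a\times b\ne0$ and $\gamma\ne0$.} The equation
$\partial_G\Delta=0$ reads $2R=u\eps q$, so $\eps>0$. Given this,
$\partial_X\Delta=0$ is equivalent to
$u\eps\,\partial_Xq+\partial_XR=0$. The equations for $G$, $A$ and $B$
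are therefore
\begin{align}
2D^2&=u\eps\,(2G+q),\label{eG}\\
2D+(u-\eps)G&=\tfrac13u\eps B,\label{eA}\\
3uG&=2D+u\eps\big(2+2B-\tfrac13A\big).\label{eB}
\end{align}
If $C\ne0$, we also need
\begin{equation}\label{eC}
3uG=2D+\tfrac13u\eps.
\end{equation}

Suppose first that $C=0$. Then $3B=u+\eps$, and \eqref{eB} and
\eqref{qR} give
\[ 9G=6D/u+\eps(7+u+2\eps),\qquad 9q=9G+9+(u+\eps)(7+\eps).\]
Substituting in \eqref{eG}, we find
\[ 32u^2=4\eps^2+u\eps(17+28\eps+7\eps^2)+u^2\eps(7+4\eps).\]
The last term forces $\eps<3$. Since $u\ge1$, the middle term forces
$\eps<u$. Now insert $9G>\eps(7+u+2\eps)$ in \eqref{eA} to get
\[ 18D+\eps(7+u+2\eps)(u-\eps)<u\eps(u+\eps),\]
and hence $18D<2\eps^3$. But $18D=24u+6\eps>30\eps>2\eps^3$. So there is
no solution with $C=0$.

Now let $C\ne0$, and put $w=\eps/u>0$. Equations \eqref{eB} and
\eqref{eC} are together equivalent to
\[ u=6(1+B),\qquad 9G=8+2w+\eps.\]
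With these, \eqref{eA} becomes
\begin{equation}\label{eA2}
18(4-w)G=u\eps,
\end{equation}
and \eqref{qR} gives
\begin{equation}\label{q3}
q=G+\tfrac19\eps+\tfrac1{36}u(16-u).
\end{equation}
Divide \eqref{eG} by $u^2$, and use \eqref{eA2} to replace the term
$wu^2=u\eps$. The result is
\[ 4(4+w)^2=9G(7w-4)+2\eps(4+w),\]
which is the stated formula for $\eps$. It follows that
$9G=8(4+w)^2/(9w+4)$, and \eqref{eA2}, with $u\eps=\eps^2/w$, becomes
\eqref{cubic}.

The condition $B>0$ means that $\eps>6w$. This forces $w<1$, because
$\eps\le\frac{70}{13}$ when $w\ge1$. On $(0,1)$ the left side of
\eqref{cubic} decreases and the right side increases. Evaluating both
shows that there is one root, with $0.6<w<0.62$. For this root,
\[ 8.5<\eps<8.9,\qquad 13.8<u<14.7.\]
Hence $AB>16$, while $C=1+\frac16u+\frac13\eps$ lies between $6$ and
$7$. So $0<C<AB$, and linearly independent vectors $a,b$ with these
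invariants exist. Finally, $q>0$ by \eqref{q3}, and
$R=\frac12u\eps q>0$. All the steps are reversible, so this is (3).
\end{proof}

Let $\rho_1,\rho_2,\rho_3$ be forms \eqref{family} of types (1), (2) and
(3). For the first two we may take
\begin{align*}
\rho_1&=\rho_0+a_1(e^2\wedge\w_3-e^3\wedge\w_2)
+b_2(e^{031}+e^0\wedge\w_2-3e^2\wedge\w_0),\\
\rho_2&=\rho_0+b_3(e^{012}+e^0\wedge\w_3-3e^3\wedge\w_0)
+c_2\,e^0\wedge\gamma_2,
\end{align*}
where
\[ a_1^2=\frac{95+7\sqrt{193}}{24},\quad b_2^2=\frac{\sqrt{193}-7}{72},
\quad b_3^2=\frac{1+2\sqrt2}{21},\quad c_2^2=\frac{32+36\sqrt2}{49}.\]
The approximate values of the invariants are
\begin{equation}\label{table}
\begin{array}{c|ccccc}
&A&B&C&G&\Delta\\\hline
\rho_0&0&0&0&0&1\\
\rho_1&8.010&0.287&0&0&68.5\\
\rho_2&0&0.547&0&1.692&21.8\\
\rho_3&13.01&1.335&6.211&1.985&3107
\end{array}
\end{equation}

Call two $\PSU(3)$-forms \emph{equivalent} if a diffeomorphism carries
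one to a non-zero constant multiple of the other.

\begin{theorem}\label{main}
The forms $\rho_0,\rho_1,\rho_2,\rho_3$ are pairwise inequivalent
harmonic $\PSU(3)$-forms on $\SU(3)$. The last three are not parallel,
and their metrics are not symmetric. Every left-invariant harmonic
$\PSU(3)$-form on $\SU(3)$ that is preserved by a right translation of
order two is equivalent to one of the four.
\end{theorem}

\begin{proof}
We have $a\times b=0$ for $\rho_2$, while $u=7(1+B)$ for $\rho_1$ and
$u=6(1+B)$ for $\rho_3$. By Proposition~\ref{type}, all three are
$\PSU(3)$-forms. They are closed by construction, and harmonic by
Lemma~\ref{crit} and Proposition~\ref{points}.

The four forms lie in the same non-zero class, and
$H^3(\SU(3),\Z)\simeq\Z$. The constant in an equivalence between two of
them must therefore be $\pm1$. Such an equivalence is an isometry, which
is impossible because the volumes $\Delta^{1/6}$ in \eqref{table} are
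different. By Lemma~\ref{par}, only $\rho_0$ is parallel. Harmonic forms
on a compact symmetric space are parallel, so the other three metrics
are not symmetric.

Let $\rho$ be as in the last statement. All elements of order two in
$\SU(3)$ are conjugate, so we may assume that $\rho$ is
$\tau$-invariant. Since $H^3(\su(3))$ is spanned by $[\rho_0]$, we have
$\rho=c\rho_0+d\beta$, and by averaging we may take $\beta$ to be
$\tau$-invariant. A non-zero harmonic form is not exact, so $c\ne0$.
Thus $\rho/c$ belongs to the family \eqref{family}. It is a critical
point of $\Delta$ with $q,R>0$, so it appears in
Proposition~\ref{points}.
\end{proof}

These examples account for much of the homogeneous case.

\begin{theorem}\label{hom}
Let $\rho$ be a harmonic $\PSU(3)$-form on a compact simply connected
manifold $M$, and suppose that its metric is homogeneous. Then $M$ can
be identified with $\SU(3)$ so that $\rho$ is left-invariant. The
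isometry group has dimension greater than eight if and only if $\rho$ is
equivalent to $\rho_0$, $\rho_1$ or $\rho_2$.
\end{theorem}

\begin{proof}
The identity component $I$ of the isometry group acts transitively, and
it preserves $\rho$ because $\rho$ is harmonic. The orbit space of its
semisimple part $S$ is a torus, over which $M$ fibres with connected
fibres. So $S$ is also transitive. Write $M=S/H$, with Lie algebras
$\fg$ and $\fh$. Then $H$ is a connected subgroup of $\PSU(3)$, and
$\fg/\fh\simeq\su(3)$ as an $H$-module. We go through the possibilities
for $\fh$, using $\dim\fg=8+\dim\fh$, and show that $\fg$ has an ideal
$\su(3)$ complementary to $\fh$.

If $\fh=0$, then $\fg=\su(3)$. If $\fh=\su(3)$, then
$\fg=\su(3)\oplus\su(3)$. As $\fh$ is not an ideal, either factor is
complementary to it.

If $\fh$ is $\su(2)$ or $\so(3)$, then $\fg=\su(3)\oplus\su(2)$. Were
$\fh$ contained in the first factor, it would fix a 3-dimensional
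subspace of $\fg/\fh$, contrary to \eqref{branch}. So the first factor
is complementary to $\fh$.

If $\fh$ is a Cartan subalgebra, then $\fg=\mathfrak{sp}(2)$ has rank
two, and $\fg/\fh$ has no zero weight. If $\fh=\fu(2)$, then
$\fg=4\,\su(2)$, and $\fg/\fh$ does not contain $\C^2$. Both cases are
impossible.

There remains $\fh=\fu(1)$ and $\fg=3\,\su(2)$. Choose a coframe
$\eta_l,z_l$ on the $l$th factor, with $\eta_l$ real, $z_l$ complex and
$dz_l=-i\eta_l\wedge z_l$. We can arrange that $H$ acts on $z_l$ with
weight $k_l$, where $0\le k_1\le k_2\le k_3$. Comparison with the roots
of $\su(3)$ gives $k_3=k_1+k_2$.

Suppose that $k_1>0$. On the sum of the three non-trivial planes, the
$H$-invariant 3-forms are spanned by $\psi=z_1\wedge z_2\wedge\bar z_3$
and $\bar\psi$. Since $\rho_0$ does not vanish on the sum of the root
spaces, $\psi$ occurs in $\rho$. Right translation by the maximal torus
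of $S$ commutes with $d$, and $\psi$ spans the 3-forms of its weight.
Hence $d\rho=0$ would give $d\psi=0$. But
$d\psi=-i(\eta_1+\eta_2-\eta_3)\wedge\psi\ne0$.

Suppose that $k_1=0$. Let $\sigma^i$ be a coframe of the first factor
with $d\sigma^i=-\sigma^{jk}$, and let $\eta=\eta_2-\eta_3$. Then
\[ \rho=\lambda_0\sigma^{123}
+\textstyle\sum_i\lambda_i\,\sigma^{jk}\wedge\eta
+\sum_i\sigma^i\wedge\mu_i+\eta\wedge\mu_0,\]
where the $\mu_l$, like $d\eta$, are 2-forms in $z_2,z_3$ and their
conjugates. By Lemma~\ref{lin}(2), the four forms $\mu_l$ are linearly
independent. But the terms of $d\rho$ that contain $\sigma^{jk}$ and not
$\eta$ give $\mu_i=\lambda_i\,d\eta$. This excludes $\fh=\fu(1)$.

The ideal $\su(3)$ generates a transitive normal subgroup of $I$. Since
$M$ is simply connected, this subgroup is $\SU(3)$ and acts simply
transitively. Its centralizer acts by right translations. Hence
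$\dim I>8$ precisely when a circle $K$ of right translations preserves
$\rho$.

Such a circle contains an element of order two. We may therefore assume
that $\rho$ is given by \eqref{family} and that $K\subset\Un(2)$. If $K$
is the centre of $\Un(2)$, then $\gamma=0$. Otherwise $K$ acts on $\R^3$
by non-trivial rotations, and $a\times b=0$. In both cases type (3) is
excluded. Conversely, $\rho_1$ is preserved by the circle generated by
$e_0$, and $\rho_2$ by the circle generated by $e_3$.
\end{proof}

\smallbreak\noindent{\it Remarks. 1.} The circle that preserves $\rho_2$
is conjugate to a maximal torus of the group $\SO(3)$ used in
\cite{Macia}. The isometry group of $\rho_3$ has dimension eight.

{\it2.} We have not classified the left-invariant harmonic forms without
a symmetry of order two. Nor do we know whether a simply connected
compact manifold other than $\SU(3)$ carries a harmonic structure. By
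Theorem~\ref{hom}, its metric could not be homogeneous.

\section{Further compact examples}

The quadratic equations in Proposition~\ref{points} each have a second,
negative, root. These roots give complex solutions, and following
\cite{Macia} we read them as real solutions on non-compact groups. The
point to check is that the resulting forms are still of type $\PSU(3)$.

\begin{theorem}\label{noncpt}
Each of $\SU(2,1)$ and $\SL(3,\R)$ carries a left-invariant harmonic
$\PSU(3)$-form that is not parallel. So does the quotient of either
group by any cocompact lattice.
\end{theorem}

\noindent Cocompact lattices exist in both groups by \cite{Borel}.

\begin{proof}
The identity $\Delta=q^2R$ holds for complex $a,b,\gamma$. The
computations in Cases 1 and 2 above show that the equations (1) and (2)
of Proposition~\ref{points} define complex critical points for either
root. We take $a\cdot b=0$ and $\gamma=0$ in (1), and $a=0$ in (2). A
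change of basis multiplies $\Delta$ by a constant. So by
Lemma~\ref{crit}, such a form is harmonic on any $\tau$-invariant real
form of $\mathfrak{sl}(3,\C)$ on which it is a real $\PSU(3)$-form.

\smallbreak\emph{The group $\SU(2,1)$.} Reversing $e^1,e^2,e^6,e^7$
fixes $\rho_0$, so it is an involution of $\su(3)$. The dual real form
is $\su(2,1)$, and we pass to it by multiplying these four 1-forms by
$\sqrt{-1}$. This interchanges $\w_0$ and $\w_3$, and multiplies
$\w_1,\w_2$ by $\sqrt{-1}$. In the expression for $\rho_1$, take
$a_1=-s\sqrt{-1}$ and $b_2=-t\sqrt{-1}$, where $s,t>0$ and
\[ s^2=\frac{7\sqrt{193}-95}{24},\qquad t^2=\frac{\sqrt{193}+7}{72}.\]
Then $A=-s^2$ and $B=-3t^2$ satisfy (1), and we obtain the real form
\[\begin{split}
\rho={}&-e^{123}+te^{031}+e^0\wedge(\w_3+t\w_2)-e^1\wedge\w_1\\
&+e^2\wedge(s\w_0-\w_2-3t\w_3)+e^3\wedge(\w_0-s\w_2).
\end{split}\]
The map $\mu$ takes values in the span of $\w_0,\dots,\w_3$. Its
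determinant is $-D$, where $D=1-s^2-3t^2=\frac13(14-\sqrt{193})>0$. Also
$v=-e_0-te_2$, and
\[ \mu(v)=-st\,\w_0-(1+B)\w_3,\qquad
q=s^2t^2-(1+B)^2=t^2D>0.\]
Let $y_1,y_2,y_3$ be the preimages of $\w_1$, $\w_2$ and
$(1+B)\w_0+st\,\w_3$. These three forms are a positive basis of a
negative definite plane orthogonal to $\mu(v)$. Moreover,
\[ \nu(y_1,y_2,y_3)=e^{0123}(v,y_1,y_2,y_3)=(-q)/(-D)>0.\]
Lemma~\ref{lin}(1) now applies.

\smallbreak\emph{The group $\SL(3,\R)$.} Observe that
\[ \w_3+\gamma_2=(e^4-e^6)\wedge(e^5+e^7),\qquad
\w_3-\gamma_2=(e^4+e^6)\wedge(e^5-e^7).\]
Reverse $e^0,e^1,e^2,e^4+e^6,e^5-e^7$, and fix $e^3,e^4-e^6,e^5+e^7$.
This preserves $\rho_0$, and the dual real form is
$\mathfrak{sl}(3,\R)$. Multiplying the first five 1-forms by $\sqrt{-1}$
interchanges $\w_3$ and $\gamma_2$, and multiplies
$\w_0,\w_1,\w_2,\gamma_1$ by $\sqrt{-1}$. In the expression for
$\rho_2$, take $b_3=t\sqrt{-1}$ and $c_2=s\sqrt{-1}$, where now $s,t>0$
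and
\[ t^2=\frac{2\sqrt2-1}{21},\qquad s^2=\frac{36\sqrt2-32}{49}.\]
Then $B=-3t^2>-\frac13$ and $G=-s^2$ satisfy (2), and
\[\begin{split}
\rho={}&-e^{123}+te^{012}-e^0\wedge(\w_0+t\gamma_2+s\w_3)\\
&-e^1\wedge\w_1-e^2\wedge\w_2+e^3\wedge(\gamma_2+3t\w_0).
\end{split}\]
Here $v=-e_0-te_3$, and
\[ \mu(v)=(1+B)\w_0+s\w_3,\qquad q=(1+B)(1+3B)>0.\]
Take $y_1=-e_1$, $y_2=-e_2$ and $y_3=-e_3+3t(1+B)q^{-1}v$. Then
$\nu(y_1,y_2,y_3)=1$, $\mu(y_1)=\w_1$ and $\mu(y_2)=\w_2$. The form
$\mu(y_3)$ is orthogonal to $\w_1$, $\w_2$ and $\mu(v)$. Its
$\w_3$-coefficient is positive, and its square is
\[ 1-3B+\frac{3B(1+B)}{1+3B}=\frac{3B-1}2<0.\]
Lemma~\ref{lin}(1) applies again.

The universal covers of both groups are non-compact and homotopy
equivalent to $S^3$. By Lemma~\ref{par}, neither form is parallel.
\end{proof}

Our last example shows that the moduli space of harmonic forms on a
compact manifold need not be finite-dimensional. Its dependence on an
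arbitrary function is analogous to that of the perturbations of
quaternionic 4-forms in \cite{CMS}. Let $e^l=dx^l$ on $T^8=\R^8/\Z^8$,
and consider the hyperbolic plane
\[ \mathcal H=\{h=h_0\w_3+h_1\gamma_1+h_2\gamma_2\ :\
\ip hh=-1,\ h_0>0\}.\]

\begin{theorem}\label{torus}
For every smooth loop $h\colon\R/\Z\to\mathcal H$, the form
\[ \rho_h=e^{123}+e^0\wedge\big(\sqrt3\,\w_0-h(x^0)\big)
+e^1\wedge\w_1+e^2\wedge\w_2+e^3\wedge\w_0\]
is a harmonic $\PSU(3)$-form on $T^8$. Its scalar curvature is
$-c\,|h'(x^0)|^2$ for a constant $c>0$ independent of $h$. The resulting
metrics include an infinite-dimensional family of pairwise non-isometric
ones.
\end{theorem}

\begin{proof}
The form is closed, since $h$ depends only on $x^0$. It has the shape
\eqref{normal}, with $\lambda=\sqrt2$ and
\[\begin{array}{llll}
f^0=\sqrt2\,e^0+\sqrt{3/2}\,e^3,\ &f^1=e^1,\ &f^2=e^2,\ &
f^3=e^3/\sqrt2,\\[4pt]
\alpha_0=(\sqrt3\,\w_0-h)/\sqrt2,&\alpha_1=\w_1,&\alpha_2=\w_2,&
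\alpha_3=(\sqrt3\,h-\w_0)/\sqrt2.
\end{array}\]
The $\alpha_l$ are orthonormal and $(\alpha_1,\alpha_2,\alpha_3)$ is
positive, so $\rho_h$ is a $\PSU(3)$-form. In \eqref{star}, the terms
containing $e^0$ are closed. Apart from a constant multiple of
$e^{34567}$, the remaining terms are a constant multiple of
\[ e^{123}\wedge\big(\tfrac3{\sqrt2}\,\alpha_0
+\sqrt{3/2}\,\alpha_3\big)=\sqrt3\,e^{123}\wedge\w_0.\]
This does not involve $h$, so $d{*\rho_h}=0$.

The metric is the sum of a constant metric on $U$ and a metric
$g_W(x^0)$ on $W$ with constant determinant. Its scalar curvature is
therefore a fixed negative multiple of
$\mathrm{tr}\big((g_W^{-1}g_W')^2\big)$. The map $h\mapsto g_W$ is
injective, since $g_W$ determines the span of
$\alpha_1,\alpha_2,\alpha_3$. It is also equivariant for the subgroup of
$\SL(W)$ that fixes $\w_0,\w_1,\w_2$, and this subgroup acts on
$\mathcal H$ as $\SO_0(1,2)$. Hence the trace is a positive constant
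times $|h'|^2$.

Any smooth positive function $\varphi$ on $\R/\Z$ is the speed of a loop
running once around a circle in $\mathcal H$. The volume form does not
depend on $h$, so the distribution of values of $\varphi$ is an isometry
invariant. Among even functions that are strictly decreasing on
$[0,\frac12]$, this distribution determines $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Borel} A.~Borel, Compact Clifford--Klein forms of symmetric
spaces, \emph{Topology} 2 (1963), 111--122.

\bibitem{CMS} D.~Conti, T.~B.~Madsen, S.~Salamon, Quaternionic geometry
in dimension eight, in \emph{Geometry and Physics}, Vol.~I, Oxford
University Press, 2018; arXiv:1610.04833.

\bibitem{Hitchin} N.~Hitchin, Stable forms and special metrics,
\emph{Contemp. Math.} 288 (2001), 70--89; arXiv:math/0107101.

\bibitem{Macia} \'O.~Maci\'a, A nearly quaternionic structure on
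$\SU(3)$, arXiv:0908.4183.

\bibitem{MS} T.~B.~Madsen, A.~Swann, Closed forms and multi-moment maps,
\emph{Geom. Dedicata} 165 (2013), 25--52; arXiv:1110.6541.

\bibitem{Palais} R.~S.~Palais, The principle of symmetric criticality,
\emph{Comm. Math. Phys.} 69 (1979), 19--30.

\bibitem{Puhle} C.~Puhle, Riemannian manifolds with structure group
$\PSU(3)$, arXiv:1007.1205.

\bibitem{SK} M.~Sato, T.~Kimura, A classification of irreducible
prehomogeneous vector spaces and their relative invariants,
\emph{Nagoya Math. J.} 65 (1977), 1--155.

\bibitem{Witt} F.~Witt, Special metrics and triality, \emph{Adv. Math.}
219 (2008), 1972--2005; arXiv:math/0602414.

\end{thebibliography}

\end{document}
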